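\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{condition}[theorem]{Condition}
\newcommand{\PP}{\mathbf P}
\newcommand{\EE}{\mathbf E}
\newcommand{\R}{\mathbb R}
\newcommand{\un}{\underline n}
\newcommand{\D}{\varDelta}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{\bf\Large Large Excursions of Reflected L\'evy Processes:\\ Local Asymptotics without Regular Variation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $X$ be a non-lattice L\'evy process with mean $-\beta<0$ and no positive exponential moment, and let $\zeta$ be the lifetime under the measure $\un$ of its excursions above the infimum. With no regularity assumption on the L\'evy measure $\nu$, we show that $t\,\un(\zeta\in(t,t+1])$ has the same order as $\PP(X_t>0\ge X_{t+1})$. We then give one necessary and sufficient condition both for the relation
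\[
\un\big(\zeta\in(t,t+\delta]\big)\sim \EE[\widehat H_1]\int_t^{t+\delta}\PP(0<X_s\le1)\,\frac{ds}{s},
\]
where $\widehat H$ is the descending ladder height process, and for convergence of the terminal passage to its stationary law. The condition holds whenever $\nu((x,x+1])$ is almost decreasing, and whenever the negative jumps have an exponential moment. It can fail when the tail of $\nu$ is regularly varying. This settles a question of Wu and Xu for heavy-tailed processes with negative drift. For regularly varying tails and finite variance, their lifetime asymptotic $\alpha\delta\,\un(\zeta)\nu((\beta t,\infty))/t$ holds if and only if $\nu$ is regular on windows of width $\sqrt x$. The proofs rest on a local limit theorem for the entrance law that needs neither moments nor a domain of attraction.
\end{abstract}

\section{Introduction and main results}

Let $X$ be a real L\'evy process with Gaussian coefficient $\sigma\ge 0$, L\'evy measure $\nu$, running infimum $\underline X$ and running supremum $\overline X$. Write $\un$ for the excursion measure of $X-\underline X$, $\epsilon$ for the generic excursion, $\zeta$ for its lifetime and $\un_t(dx)=\un(\epsilon_t\in dx,\zeta>t)$ for the entrance law. The unreflected final position $\epsilon_\zeta\le0$ is kept as a mark. Put $x+\D_\delta=(x,x+\delta]$ and $\overline\nu(x)=\nu((x,\infty))$.

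Wu and Xu \cite{WX2} assume that $\EE[X_1]=-\beta\in(-\infty,0)$, that $0$ is regular for $(0,\infty)$, and that for some $\alpha>1$,
\begin{equation}\label{LRV}
x\mapsto\nu(x+\D_\delta)\ \text{ is regularly varying with index $-\alpha-1$, for every }\delta>0 .
\end{equation}
Their Theorem 1.3 states that, as $t\to\infty$ and uniformly in $\delta\in[\delta_0,\infty]$ for each $\delta_0>0$,
\begin{equation}\label{WX}
\un(\zeta\in t+\D_\delta)\sim\un(\zeta)\,\nu(\beta t+\D_{\beta\delta}).
\end{equation}
For fixed $\delta$, the right side is equivalent to $\alpha\delta\,\un(\zeta)\overline\nu(\beta t)/t$. Their Theorem 1.9 gives the limit law of $(\epsilon_{\zeta-},-\epsilon_\zeta)$ conditioned on $\zeta\in t+\D_\delta$, and they ask whether this limit persists under weaker assumptions on $\nu$. We remove \eqref{LRV} and determine exactly which heavy-tailed processes satisfy the corresponding conclusions.

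\subsection{Literature review}

For random walks attracted to a stable law without centering, local estimates for first-passage times and killed transition probabilities are due to Alili and Doney \cite{AD}, Vatutin and Wachtel \cite{VW} and Doney \cite{Do12}. Doney and Rivero \cite{DR} treated L\'evy processes in that setting.

With negative drift, Denisov and Shneer \cite{DS} showed that the first-passage tail is asymptotically proportional to $\PP(X_t\ge0)/t$. In the heavy-tailed case they assume that this function is a subexponential density; see \cite{EH} for an earlier result on walks. Local results for walks with locally subexponential steps appear in \cite{Do98,DVW}. For L\'evy processes satisfying \eqref{LRV}, the entrance law is studied in \cite{CWX}, the lifetime and terminal passage in \cite{WX2}, and their analogues for a positive starting point in \cite{WX3}. Local large deviations of $X_t$ itself are obtained in \cite{WX1} under subexponential hypotheses. All these local results assume some regularity of the jump distribution.

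\subsection{Main results}

We compare the excursion directly with the unreflected process, through
\[
F_t(x):=\PP(0<X_t\le x)\qquad\text{and}\qquad p(t):=F_t(1).
\]
Let $V$ and $\widehat V$ be the ascending and descending renewal functions, $\widehat H$ the descending ladder height process and $\underline{\tt a}$ its drift, normalized as in Section \ref{S2}. Let $\tau$ be the first entrance time of $X$ into $(-\infty,0]$. We call $X$ \emph{non-lattice} if $\sigma>0$ or $\nu$ is not carried by any set $h\mathbb Z$.

\begin{condition}\label{C1}
$X$ is non-lattice and not compound Poisson, and $\EE[e^{\lambda X_1}]\ge1$ for all $\lambda\in\R$.
\end{condition}

\begin{condition}\label{C2}
$X$ is non-lattice and not compound Poisson, $\EE[X_1]=-\beta\in(-\infty,0)$, and $\EE[e^{\lambda X_1}]=\infty$ for all $\lambda>0$.
\end{condition}

The assumptions of \cite{WX2} imply Condition \ref{C2}, which implies Condition \ref{C1}. The latter also covers every non-lattice oscillating process that is not compound Poisson. We do not require $0$ to be regular for $(0,\infty)$.

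\medskip
\textit{\textbf{The entrance law.}} The first two theorems need no further hypothesis.

\begin{theorem}\label{T1}
Under Condition \ref{C1}, for all $x,y>0$, as $t\to\infty$,
\[
\un_t((0,y])\sim\frac{p(t)}t\int_0^yV(v)\,dv
\qquad\text{and}\qquad
\PP_x(X_t\le y,\tau>t)\sim\widehat V(x)\,\frac{p(t)}t\int_0^yV(v)\,dv .
\]
\end{theorem}

\begin{theorem}\label{T2}
Under Condition \ref{C2}, there is a constant $C$ such that for all large $t$ and all $y\in[1,\infty]$,
\[
C^{-1}F_t(y)\le t\,\un_t((0,y])\le C\,F_t(y).
\]
In particular, $\un(\zeta>t)\asymp\PP(X_t>0)/t$.
\end{theorem}

\textit{\textbf{Lifetime and terminal passage.}} Under Condition \ref{C2}, the limit found in \cite{WX2} is the probability measure
\[
\Pi(dx,dy):=\frac1{\EE[\widehat H_1]}\Big(\underline{\tt a}\,\delta_{(0,0)}(dx,dy)+V(x)\,dx\,\nu(-x-dy)\Big)\quad\text{on }[0,\infty)^2 .
\]
Here $\EE[\widehat H_1]=\beta V(\infty)$, and $V(\infty)=\un(\zeta)$ when $0$ is regular for $(0,\infty)$. Our main result is the following.

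\begin{theorem}\label{T3}
Assume Condition \ref{C2}. For every $\delta\in(0,\infty)$,
\begin{equation}\label{order}
\un(\zeta\in t+\D_\delta)\asymp t^{-1}\,\PP(X_t>0\ge X_{t+\delta}).
\end{equation}
Moreover, the following are equivalent.
\begin{enumerate}
\item[\rm(a)] $\PP(X_t>0\ge X_{t+1})\sim\EE[X_1^-]\,p(t)$.
\item[\rm(b)] For some $\delta\in(0,\infty)$, $\ \un(\zeta\in t+\D_\delta)\sim\delta\,\EE[\widehat H_1]\,p(t)/t$.
\item[\rm(c)] For some $\delta\in(0,\infty)$, the law of $(\epsilon_{\zeta-},-\epsilon_\zeta)$ under $\un(\cdot\,|\,\zeta\in t+\D_\delta)$ converges weakly to $\Pi$.
\end{enumerate}
If they hold, then for every $\delta_0>0$, uniformly in $\delta\in[\delta_0,\infty]$, the convergence in {\rm(c)} holds and
\begin{equation}\label{main}
\un(\zeta\in t+\D_\delta)\sim\EE[\widehat H_1]\int_t^{t+\delta}\frac{p(s)}s\,ds .
\end{equation}
These two conclusions then also hold for $\tau$ and $(X_{\tau-},-X_\tau)$ under $\PP_x$, for each $x>0$, with the right side of \eqref{main} multiplied by $\widehat V(x)$.
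\end{theorem}

Relation \eqref{main} is an asymptotic form of Kendall's identity for processes with jumps of both signs. Condition (a) says that a path which is positive at time $t$ and non-positive at time $t+1$ was at distance $O(1)$ from zero at time $t$. Under \eqref{LRV} it is Proposition 3.1 of \cite{WX2}.

\medskip
\textit{\textbf{Sufficient conditions.}} Call $f$ \emph{almost decreasing} if $f(y')\le Cf(y)$ for all $y'\ge y\ge y_0$, for some $C$ and $y_0$.

\begin{theorem}\label{T4}
Assume Condition \ref{C2}. Each of the following implies {\rm(a)}:
\begin{enumerate}
\item[\rm(1)] $x\mapsto\nu(x+\D_T)$ is almost decreasing for some $T\in(0,\infty)$;
\item[\rm(2)] $\int_{-\infty}^{-1}e^{c|y|}\,\nu(dy)<\infty$ for some $c>0$;
\item[\rm(3)] $p$ is almost decreasing.
\end{enumerate}
Moreover, if $\varphi>0$ is almost decreasing and $\delta\in(0,\infty)$, then
\begin{equation}\label{transfer}
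\un(\zeta\in t+\D_\delta)\sim\delta\,\EE[\widehat H_1]\,\varphi(t)/t\quad\Longleftrightarrow\quad p(t)\sim\varphi(t).
\end{equation}
\end{theorem}

Case (1) contains every heavy-tailed L\'evy density that is eventually non-increasing, such as lognormal densities and Weibull densities of any index in $(0,1)$. Case (2) puts no further restriction on the positive jumps. Under \eqref{LRV}, case (1) applies and $p(t)\sim t\nu(\beta t+\D_1)$ by \cite[Corollary 1.4]{WX1}. Thus Theorem \ref{T3} contains \eqref{WX}, the terminal limit of \cite{WX2}, and their counterparts in \cite{WX3}.

\medskip
\textit{\textbf{Regularly varying tails.}} With finite variance, the exact replacement for \eqref{LRV} can be read from $\nu$.

\begin{theorem}\label{T5}
Assume Condition \ref{C2}, that $\EE[X_1^2]<\infty$, and that $\overline\nu$ is regularly varying with index $-\alpha$. For each $\delta\in(0,\infty)$, the relation $\un(\zeta\in t+\D_\delta)\sim\alpha\delta\,V(\infty)\,\overline\nu(\beta t)/t$ holds if and only if
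\begin{equation}\label{sqrt}
\nu\big((x,x+h\sqrt x\,]\big)\sim\alpha h\,\overline\nu(x)/\sqrt x\quad\text{as $x\to\infty$, for every }h>0 .
\end{equation}
In that case {\rm(a)--(c)} hold.
\end{theorem}

For example, take $\sigma>0$ and $\nu=\sum_{n\ge1}n^{-1-\alpha\rho}\delta_{n^\rho}$ with $\alpha>2$ and $\rho\ge1$. Then \eqref{LRV} always fails, while \eqref{sqrt} holds exactly when $\rho<2$. Regular variation of the tail alone does not even give the terminal limit.

\begin{theorem}\label{T6}
For every $\alpha>1$ there is a process satisfying Condition \ref{C2}, with $\sigma=1$, $\overline\nu(x)\sim x^{-\alpha}$ and $\EE[\widehat H_1]<\infty$, for which {\rm(a)}, {\rm(b)} and {\rm(c)} fail.
\end{theorem}

We do not treat lattice processes, windows with $\delta\to0$, or the results of \cite{WX2} on heights and paths. For infinite variance we have the criterion \eqref{transfer}, but no explicit analogue of \eqref{sqrt}.

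\subsection{Methodologies}

By Fristedt's formula, the entrance law is the convolution exponential of the measure $t^{-1}dt\,\PP(X_t\in dx)$ on $x>0$. The usual way to exploit such a formula, as in \cite{EH,DS}, is to assume that this measure is subexponential. We show instead that the required bound on its convolution square holds automatically. That square is an integral of $\PP(0<X_s<X_t\le x)$. Given the sizes of the jumps up to time $t$, their times are independent and uniform, which is Kallenberg's description of exchangeable increments \cite{Ka}. The Kolmogorov--Rogozin inequality then handles bounded $x$. For unbounded $x$ we also delete jumps, to show that jumps much smaller than $X_t$ cannot be what cancels the drift. The remaining ingredient is a ratio limit theorem of the type due to Chung and Erd\H os \cite{CE} and Stone \cite{St66}. We prove the version needed here.

\medskip
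\textit{\textbf{Organization of the paper.}} Section \ref{S2} collects the tools. Section \ref{S3} proves Theorems \ref{T1} and \ref{T2}. Sections \ref{S4}--\ref{S7} prove Theorems \ref{T3}--\ref{T6} in turn.

\medskip
\textit{\textbf{Notation.}} Positive constants $c,C,\eta$ may change from line to line. We write $f\asymp g$ if $cg\le f\le Cg$ for large arguments, $J^r=J+[-r,r]$ for an interval $J$, and $[x]$ for the integer part of $x$.

\section{Preliminaries}\label{S2}

\subsection{Fluctuation theory and classical tools}

The following facts hold when $X$ is not compound Poisson; see \cite[Chapter VI]{Be}, \cite{Ch} and \cite[Chapters 6--7]{Ky}. Normalize both bivariate ladder exponents to equal $1$ at $(1,0)$. Let $U(dt,dx)$ and $\widehat U(dt,dx)$ be the potential measures of the ascending and descending ladder processes, so that $V(x)=U(\R_+\times[0,x])$ and $\widehat V(x)=\widehat U(\R_+\times[0,x])$. These functions are subadditive, and are positive and continuous on $(0,\infty)$. With $\Lambda(dt,dx):=t^{-1}dt\,\PP(X_t\in dx)\one_{\{x>0\}}$,
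\begin{gather}
U(dt,dx)=\underline{\tt d}\,\delta_{(0,0)}(dt,dx)+\un_t(dx)\,dt,\label{U}\\
\int e^{-\lambda t-ux}\,U(dt,dx)=\exp\int\big(e^{-\lambda t-ux}-e^{-t}\big)\Lambda(dt,dx),\qquad\lambda>0,\ u\ge0,\label{Fr}\\
\PP(-\underline X_t\in dz,\,X_t-\underline X_t\in dw)\,dt=\int_{s\ge0}\widehat U(ds,dz)\,U(dt-s,dw).\label{WH}
\end{gather}
The constant $\underline{\tt d}\ge0$ vanishes when $0$ is regular for $(0,\infty)$. The dual form of \eqref{U} links $\widehat U$ to the entrance law $\overline n_t$ of $\overline X-X$. Under $\un$, the excursion is Markov with the transitions of $X$ killed at $\tau$, and the compensation formula holds for its jumps. Under Condition \ref{C2},
\begin{equation}\label{EH}
\PP(\overline X_\infty\le x)=\frac{V(x)}{V(\infty)},\quad
\EE_x[\tau]=V(\infty)\widehat V(x),\quad
\EE[\widehat H_1]=\beta V(\infty)=\underline{\tt a}+\int_0^\infty V(x)\nu((-\infty,-x))\,dx .
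\end{equation}

We use three further results.

\emph{Mecke's formula} \cite[Theorem 4.4]{LP}. Let $(y_j)$ be the jumps of $X$ on $[0,t]$ with sizes in a set $A$ of finite $\nu$-measure. For $\Phi\ge0$,
\[
\EE\sum_{j_1,\dots,j_r\text{ distinct}}\Phi(y_{j_1},\dots,y_{j_r};X)=t^r\int_{A^r}\EE\,\Phi(z_1,\dots,z_r;X^{z})\,\nu(dz_1)\cdots\nu(dz_r),
\]
where $X^z$ is $X$ with the jumps $z_1,\dots,z_r$ added at independent uniform times.

\emph{The Kolmogorov--Rogozin inequality} \cite[Chapter III]{Pe}, in a special case. If $I_1,\dots,I_m$ are independent Bernoulli variables with parameter $\theta\le1/2$ and $|y_j|\ge\ell$ for all $j$, then for every interval $J$ of length $h\geq \ell$,
\begin{equation}\label{KR}
\PP\Big(\sum_jy_jI_j\in J\Big)\le\frac{C\,h}{\ell\sqrt{m\theta}}\,.
\end{equation}

\emph{Cram\'er's lower bound} \cite[Theorem 2.2.3]{DZ}, which requires no moments. For every $\eps>0$,
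\[
\liminf_{n\to\infty} n^{-1}\log\PP(|X_n|<\eps n)\ge\inf_{\lambda\in\R}\log\EE[e^{\lambda X_1}].
\]

\subsection{Global auxiliary lemmas}

\begin{lemma}\label{ratio}
Assume Condition \ref{C1}.
\begin{enumerate}
\item[\rm(i)] Given $z\in\R$ and $\eps,r>0$, there is $\eta>0$ such that for all large $t$ and all intervals $J$,
\[
\PP(X_t\in J+z)\le(1+\eps)\,\PP(X_t\in J^r)+e^{-\eta t}.
\]
\item[\rm(ii)] We have $p(t)=e^{-o(t)}$, and $\PP(X_t\in\cdot)/p(t)$ converges vaguely to Lebesgue measure. Also $p(t+s)\sim p(t)$, locally uniformly in $s$.
\item[\rm(iii)] For each $K\ge1$ there is $C$ such that $F_{t+s}(x+K)\le CF_t(x)$ for all large $t$, all $|s|\le K$ and all $x\in[1/K,\infty]$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The set $G$ of those $z$ for which the claim holds for all $\eps$ and $r$ is closed, and is stable under addition. If $\sigma>0$, write $B$ for the Brownian part. Translation by $-z$ has Radon--Nikodym derivative $\exp\{-zB_t/(\sigma t)-z^2/(2\sigma^2t)\}$. This is at most $1+\eps$ outside an event whose contribution is exponentially small, so $G=\R$.

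Otherwise, take $y\ne0$ in the support of $\nu$ and $r<|y|$. Let $A=(y-r,y+r)$, let $N$ count the jumps in $A$ up to time $t$, and let $\xi$ be independent of $X$ with law $\nu(\cdot\,|A)$. By Mecke's formula, $\PP(X_t+\xi\in J)=\EE[N;X_t\in J]/(t\nu(A))$. Poisson concentration gives
\[
\big|\PP(X_t+\xi\in J)-\PP(X_t\in J)\big|\le\eps\,\PP(X_t\in J)+e^{-\eta t}.
\]
Since $\{X_t\in J-y\}\subset\{X_t+\xi\in J^r\}$ and $\{X_t+\xi\in J+y\}\subset\{X_t\in J^r\}$, we get $\pm y\in G$. As $X$ is non-lattice, $G=\R$.

(ii) Apply (i) to three translates of $k+[1/3,2/3]$. This gives $\eta>0$ such that $b_k:=\PP(X_t\in k+\D_1)+e^{-\eta t}$ satisfies $b_{k\pm1}\le6b_k$ for all $k\in\mathbb Z$ and all large $t$. By Cram\'er's bound, for every $\eps>0$ and large $t$ there is $|k|\le\eps t$ with $b_k\ge e^{-\eps t}$. Hence $p(t)+e^{-\eta t}\ge(6e)^{-\eps t}$, and so $p(t)=e^{-o(t)}$. The measures $\PP(X_t\in\cdot)/p(t)$ are therefore locally bounded. By (i), every vague limit is translation invariant, so it is Lebesgue measure.

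Now let $0\le s\le K$. Cut $[0,t+s]$ into blocks of length $K$, starting from the right end. Call a block bad if the oscillation of $X$ on it exceeds $K'$, and choose $K'$ so that this has probability at most $\eps/2$. The fraction of bad blocks exceeds $\eps$ with probability at most $e^{-\eta t}$. Permuting the blocks preserves both the law of $X$ and the value $X_{t+s}$. Thus, for every interval $J$,
\begin{equation}\label{block}
\PP(X_{t+s}\in J,\ |X_{t+s}-X_t|>K')\le\eps\,\PP(X_{t+s}\in J)+e^{-\eta t}.
\end{equation}
By the vague convergence, $\PP(X_{t+s}\in\D_1,|X_{t+s}-X_t|\le K')=p(t)\big(\PP(|X_s|\le K')+o(1)\big)$, uniformly in $s$. Together with \eqref{block}, this gives $p(t+s)\sim p(t)$.

(iii) Take $\eps=1/2$. Use \eqref{block} for $s\ge0$ and the independence of increments for $s<0$. We obtain
\[
F_{t+s}(x+K)\le2\,\PP(-K'\le X_t\le x+K+K')+2e^{-\eta t}.
\]
By (ii), both $\PP(-K'\le X_t\le0)$ and $e^{-\eta t}$ are $O(F_t(1/K))$. For finite $x$, cover $(x,x+K+K']$ by a fixed number of translates of $x-K^{-1}[1/3,2/3]$, and apply (i) with $r=1/(4K)$.
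\end{proof}

\begin{lemma}\label{chernoff}
Assume Condition \ref{C2} and $\int_1^\infty y^q\,\nu(dy)<\infty$ for some $q\in(1,2]$. For every $A>0$ there is $\vartheta\in(0,\beta)$ such that
\begin{equation}\label{upper}
p(t)\le t\int_{\vartheta t}^\infty\PP(X_t+y\in\D_1)\,\nu(dy)+O(t^{-A}).
\end{equation}
\end{lemma}

\begin{proof}
By Mecke's formula, the first term bounds the probability that $X_t\in\D_1$ and some jump exceeds $\vartheta t$. Let $X'$ be $X$ with the jumps above $\vartheta t$ removed, and put $\lambda=b\log t/t$ with $b=2A/\beta$. Then
\[
\log\EE[e^{\lambda X_1'}]\le-\beta\lambda+\frac{\sigma^2\lambda^2}2+\int_{-\infty}^{\vartheta t}(e^{\lambda y}-1-\lambda y)\,\nu(dy).
\]
The integral over $y\le1$ is $o(\lambda)$ by dominated convergence. The rest is at most $C\lambda^qt^{b\vartheta}$, which is $o(\lambda)$ if $b\vartheta<q-1$. Hence $\PP(X_t'>0)\le t^{-2A+o(1)}$.
\end{proof}

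\section{Proofs of Theorems \ref{T1} and \ref{T2}}\label{S3}

Both theorems rest on bounds for
\[
\Theta_M(t,x):=\int_M^{t/2}\PP(0<X_s<X_t\le x)\,\frac{ds}s .
\]
We state these bounds first and prove them at the end of the section.

\begin{lemma}\label{local}
Under Condition \ref{C1}, for each $K\ge1$ there is $C_K$ such that $\Theta_M(t,x)\le C_KM^{-1/2}F_t(x)$ for all large $M$, all $t\ge2M$ and all $x\in[1,K]$.
\end{lemma}

\begin{lemma}\label{global}
Under Condition \ref{C2}, there is $C$ such that $\Theta_1(t,x)\le CF_t(x)$ for all large $t$ and all $x\in[1,\infty]$.
\end{lemma}

\textit{\textbf{Decomposition of the entrance law.}} Put $u_t(y)=\un_t((0,y])$. The measures $\un_t$ and $\PP_x(X_t\in\cdot\,,\tau>t)$ are weakly right-continuous in $t$. By Lemma \ref{ratio}, it is therefore enough to prove both theorems for $t$ outside a Lebesgue null set.

Fix a large $M$. Write $\Lambda=\Lambda_0+\Lambda_1$, where $\Lambda_0$ is the restriction to times $t\le M$. By \eqref{Fr},
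\[
U=U_0*\sum_{n\ge0}\frac{\Lambda_1^{*n}}{n!},
\]
where $U_0$ is a constant multiple of the driftless infinitely divisible law on $\R_+^2$ with L\'evy measure $\Lambda_0$. Clearly $U_0\le U$, with equality on $[0,M]\times\R_+$. The time marginal of $U_0$ has a L\'evy measure with bounded support, so it has all exponential moments. Also $t\,U_0=U_0*(t\Lambda_0)$. Hence this marginal has, on $t>0$, a density bounded by $t^{-1}U_0([t-M,\infty)\times\R_+)=O(e^{-t})$.

Let $\ell_n(t,y)$ be the density in $t$ of $\Lambda_1^{*n}(dt\times(0,y])$. That is,
\[
\ell_1(t,y)=\frac{F_t(y)}t\one_{\{t>M\}},\qquad\ell_{n+1}(t,y)=\int\ell_n(t-s,y-z)\,\Lambda_1(ds,dz),
\]
and $\ell_n(t,y)=0$ for $y\le0$. By the symmetry $s\leftrightarrow t-s$, for $t>2M$,
\begin{equation}\label{l2}
\ell_2(t,y)=\int_M^{t-M}\frac{\PP(0<X_s<X_t\le y)}{s(t-s)}\,ds\le\frac4t\,\Theta_M(t,y).
\end{equation}
Suppose that $\ell_2(t,y)\le\gamma\,\ell_1(t,y)$ for all $t$ and all $y\in[1,y_*+1]$. Then $\ell_n(t,y)\le\gamma^{n-1}\ell_1(t,y+1)$ for all $n\ge1$ and $y\le y_*$. Indeed, if this holds for $n$, then
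\[
\ell_{n+1}(t,y)\le\gamma^{n-1}\ell_2(t,y+1)\le\gamma^n\ell_1(t,y+1).
\]
Summing over $n$ and using \eqref{U}, we get, for almost every $t$ and all $y\le y_*$,
\begin{equation}\label{key}
0\le u_t(y)-\int\ell_1(t-s,y-z)\,U_0(ds,dz)\le O(e^{-t})+(e^\gamma-1)\int_{z\le y}\ell_1(t-s,y+1)\,U_0(ds,dz).
\end{equation}
Finally, $t/(t-s)\le1+s$ when $t-s\ge1$. Iterating Lemma \ref{ratio}(iii) therefore gives
\begin{equation}\label{dom}
t\,\ell_1(t-s,y)\le C^{1+s}F_t(y),\qquad s\ge0,\ y\in[1,\infty],
\end{equation}
and $C^{1+s}$ is integrable with respect to $U_0$.

\begin{proof}[Proof of Theorem \ref{T2}]
By Lemma \ref{global} and \eqref{l2}, we may take $y_*=\infty$ and $\gamma$ constant. Then \eqref{key}, \eqref{dom} and Lemma \ref{ratio} give
\[
tu_t(y)\le O(te^{-t})+CF_t(y+1)\le CF_t(y).
\]
For the lower bound, restrict the first integral in \eqref{key} to $[0,1]\times[0,1/2]$, which has positive $U_0$-measure. This gives $tu_t(y)\ge c\inf_{s\in[0,1]}F_{t-s}(y-1/2)\ge cF_t(y)$.
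\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Fix $y$ and take $y_*=y$. By Lemma \ref{local} and \eqref{l2}, we may take $\gamma=\gamma_M$ with $\gamma_M\to0$ as $M\to\infty$. Multiply \eqref{key} by $t/p(t)$. Lemma \ref{ratio}(ii), \eqref{dom} and dominated convergence yield
\[
\limsup_{t\to\infty}\Big|\frac{t\,u_t(y)}{p(t)}-\int(y-z)^+\,U_0(ds,dz)\Big|\le(e^{\gamma_M}-1)(y+1)V(y).
\]
As $M\to\infty$, the integral tends to $\int(y-z)^+\,V(dz)=\int_0^yV(v)\,dv$. This proves the first relation. Condition \ref{C1} is invariant under $X\mapsto-X$, so the same relation holds for $\overline n_t$ and $\widehat V$.

By \eqref{WH} and the continuity of $\widehat V$, the probability $\PP_x(X_t\le y,\tau>t)$ is the density at $t$ of $s+s'$ under the measure
\[
\one_{\{z\le x,\ x-z+w\le y\}}\,\widehat U(ds,dz)\,U(ds',dw).
\]
By the first relation and its dual, the region $s,s'>M$ contributes at most
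\[
C\int_M^{t-M}\frac{p(s)p(t-s)}{s(t-s)}\,ds\le C\ell_2(t,2)\le CM^{-1/2}\,\frac{p(t)}t .
\]
On the region $s\le M$ apply the first relation to $U$, and on the region $s'\le M$ apply its dual to $\widehat U$. Multiply by $t/p(t)$, let $t\to\infty$ and then $M\to\infty$. The two contributions converge to
\[
\int_0^y(\widehat V\otimes V)(z\le x,\ w\le v-x+z)\,dv\quad\text{and}\quad\int_0^y(\widehat V\otimes V)(w\le v,\ w\ge v-x+z)\,dv .
\]
The two sets cover the rectangle $\{z\le x,w\le v\}$, and their intersection is null for almost every $v$. So the sum is $\widehat V(x)\int_0^yV(v)\,dv$.
\end{proof}

\subsection{Proofs of Lemmas \ref{local} and \ref{global}}

Let $\mathcal G$ be generated by the endpoint $B_t$ of the Brownian part and the unordered family $(y_j)$ of the sizes of all jumps on $[0,t]$. Then $X_t$ is $\mathcal G$-measurable. Given $\mathcal G$, the jump times are independent and uniform, and independent of the Brownian bridge. For $s\le t/2$ put $\theta=s/t$, and let $I_j$ indicate that the $j$th jump occurs by time $s$. The L\'evy--It\^o decomposition gives
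\begin{equation}\label{exch}
X_s=\theta X_t+\sigma(B_s-\theta B_t)+\sum_jy_j(I_j-\theta).
\end{equation}
Given $\mathcal G$, the $I_j$ are independent Bernoulli variables with parameter $\theta$, and the series converges in $L^2$.

\begin{proof}[Proof of Lemma \ref{local}]
Suppose that $\nu\ne0$, and choose $\ell\le1$ with $m:=\nu(\{|y|\ge\ell\})>0$. Outside a $\mathcal G$-measurable event of probability $e^{-\eta t}$, there are at least $mt/2$ jumps with $|y_j|\ge\ell$. Then \eqref{KR} and \eqref{exch} give $\PP(0<X_s\le K\,|\,\mathcal G)\le C_Ks^{-1/2}$. If $\nu=0$, the Brownian bridge gives the same bound. Hence
\[
\Theta_M(t,x)\le C_KM^{-1/2}F_t(x)+e^{-\eta t}\log t .
\]
For large $M$ and $t\ge2M$, the last term is at most $M^{-1/2}p(t)$, by Lemma \ref{ratio}(ii).
\end{proof}

\begin{proof}[Proof of Lemma \ref{global}]
Choose $L\ge1$ so that
\begin{equation}\label{L}
\int_{|y|>L}|y|\,\nu(dy)\le\beta/32 .
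\end{equation}
Let $Y$ be $X$ with all jumps of modulus greater than $L$ removed. It has bounded jumps and mean at most $-31\beta/32$. For a suitable $C_0$, the $\mathcal G$-measurable event
\[
\Gamma:=\Big\{Y_t\le-\tfrac34\beta t,\ \sum_{|y_j|\le L}y_j^2\le C_0t\Big\}
\]
therefore satisfies $\PP(\Gamma^c)\le e^{-\eta t}$. Write $h=X_t$ and $\mathcal A=\{0<h\le x\}$.

\textbf{Step 1: jumps much smaller than $h$.} For an integer $r\ge1$, set
\[
b_r=\frac{\beta t}{16r},\qquad v_j=(y_j\wedge b_r)\one_{\{L<y_j<h/r\}},\qquad S_r=\sum_jv_j .
\]
If $S_r>\beta t/8$, then the sum of $v_{j_1}\cdots v_{j_r}$ over distinct indices is at least $(S_r-rb_r)^r\ge(\beta t/16)^r$. Deleting $r$ positive jumps, each smaller than $h/r$, from a path in $\mathcal A$ leaves a path in $\mathcal A$. So Mecke's formula and \eqref{L} give
\[
(\beta t/16)^r\,\PP(\mathcal A,\,S_r>\beta t/8)\le(\beta t/32)^r\,\PP(\mathcal A).
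\]
Let $R$ be the least $r$ with $S_r\le\beta t/8$. It is $\mathcal G$-measurable, and $\PP(\mathcal A,R>r)\le2^{-r}\PP(\mathcal A)$. Thus $\EE[R;\mathcal A]\le2F_t(x)$.

\textbf{Step 2: a conditional bound.} We claim that on $\mathcal A\cap\Gamma$,
\begin{equation}\label{claim}
\int_1^{t/2}\PP(0<X_s<h\,|\,\mathcal G)\,\frac{ds}s\le CR .
\end{equation}
Put $b=b_R$. Call a jump $y_j>L$ \emph{large} if $y_j\ge h/R$, and \emph{medium} otherwise. If $X_s>0$, then at least one of the four events below occurs. In each case we bound the contribution to \eqref{claim}.

\emph{(i) $Y_s>-\beta s/2$.} By \eqref{exch} applied to $Y$, the conditional mean of $Y_s$ is at most $-3\beta s/4$ and its conditional variance is at most $Cs$. The probability is at most $C/s$, and the contribution is at most $C$.

\emph{(ii) A large jump occurs by time $s$.} Let $m$ be the number of large jumps. A union bound, and \eqref{KR} with $\ell=h/R$, show that this event together with $0<X_s<h$ has probability at most $\min\{m\theta,CR(m\theta)^{-1/2}\}$. The contribution is at most
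\[
\int_0^\infty\min\{u,CRu^{-1/2}\}\,\frac{du}u\le CR .
\]

\emph{(iii) A medium jump exceeding $s\wedge b$ occurs by time $s$.} Here and in (iv), $j$ ranges over the medium jumps. The probability is at most $\theta\,\#\{j:y_j>s\wedge b\}$. The contribution is at most
\[
\frac1t\sum_{y_j\le b}y_j+\frac12\#\{j:y_j>b\}\le\frac{S_R}t+\frac{S_R}{2b}\le\frac\beta8+R .
\]

\emph{(iv) $\sum_{y_j\le s\wedge b}y_jI_j>\beta s/2$.} This sum has mean at most $\theta S_R\le\beta s/8$. By Chebyshev's inequality, the probability is at most $C\theta s^{-2}\sum_{y_j\le s\wedge b}y_j^2$. The contribution is at most
\[
\frac Ct\sum_{y_j\le b}y_j^2\int_{y_j}^\infty\frac{ds}{s^2}\le\frac{CS_R}t\le C .
\]

This proves \eqref{claim}. Taking expectations and using Step 1, we get $\Theta_1(t,x)\le CF_t(x)+e^{-\eta t}\log t$. The last term is $o(p(t))$, and $p(t)\le F_t(x)$.
\end{proof}

\section{Proof of Theorem \ref{T3}}\label{S4}

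For a bounded, non-increasing, integrable function $g\ge0$ on $(0,\infty)$, put
\[
m_t(g)=\EE[g(X_t);X_t>0],\qquad g^K(x)=g(x\vee K),\qquad D(g)=\lim_{K\to\infty}\limsup_{t\to\infty}\frac{m_t(g^K)}{p(t)} .
\]
For $K\ge2$, the level sets of $g^K$ are intervals with left endpoint $0$ and length at least $K$. So Theorem \ref{T2} gives
\begin{equation}\label{layer}
C^{-1}m_t(g^K)\le t\,\un_t(g^K)\le C\,m_t(g^K),
\end{equation}
with $C$ independent of $g$ and $K$.

\begin{lemma}\label{L41}
Suppose that $\int g>0$. Then $\liminf_{t\to\infty} t\,\un_t(g)/p(t)\ge\int gV$, and for every fixed $K\ge2$,
\[
t\,\un_t(g)\asymp m_t(g)\asymp p(t)+m_t(g^K).
\]
Each of the relations $m_t(g)\sim p(t)\int g$ and $t\,\un_t(g)\sim p(t)\int gV$ is equivalent to $D(g)=0$.
\end{lemma}

\begin{proof}
The function $g-g^K$ is bounded, non-negative and monotone, and it vanishes beyond $K$. By Lemma \ref{ratio}(ii) and Theorem \ref{T1},
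\begin{equation}\label{compact}
\frac{m_t(g-g^K)}{p(t)}\to\int(g-g^K)\qquad\text{and}\qquad\frac{t\,\un_t(g-g^K)}{p(t)}\to\int(g-g^K)V .
\end{equation}
As $K\to\infty$, these limits increase to $\int g$ and $\int gV$, which are finite and positive. All the claims now follow from \eqref{layer}.
\end{proof}

We apply the lemma to $g_\delta(x)=\PP_x(\tau\le\delta)$ and $\phi_\delta(x)=\PP(X_\delta\le-x)$. Both are integrable because $X$ has finite mean. By the Markov property,
\[
\un_t(g_\delta)=\un(\zeta\in t+\D_\delta),\qquad m_t(\phi_\delta)=\PP(X_t>0\ge X_{t+\delta}),\qquad\int\phi_\delta=\EE[X_\delta^-].
\]

\begin{lemma}\label{L42}
We have $\int_0^\infty g_\delta(x)V(x)\,dx=\delta\,\EE[\widehat H_1]$.
\end{lemma}

\begin{proof}
Let $W$ be a copy of $\overline X_\infty$ independent of $X$. By \eqref{EH}, the integral equals $V(\infty)\,\EE[(-\underline X_\delta-W)^+]$. By time reversal on $[0,\delta]$,
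\[
W':=W+X_\delta+(-\underline X_\delta-W)^+=\max\{W+X_\delta,\ X_\delta-\underline X_\delta\}
\]
has the same law as $W$. The difference $W'-W$ is integrable, and $\EE[W'\wedge n-W\wedge n]=0$ for every $n$. Hence $\EE[W'-W]=0$, that is, $\EE[(-\underline X_\delta-W)^+]=\beta\delta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
\textbf{Step 1: \eqref{order} and the equivalence of (a) and (b).} Choose $K_0\ge1$ with $\PP(\overline X_\delta\le K_0)\ge1/2$. The strong Markov property at $\tau$ gives $\phi_\delta(x)\le g_\delta(x)\le2\phi_\delta(x-K_0)$. Using level sets and Lemma \ref{ratio}(iii), we get for $K\ge2$,
\[
m_t(\phi_\delta^K)\le m_t(g_\delta^K)\qquad\text{and}\qquad m_t(g_\delta^{K+K_0})\le C\,m_t(\phi_\delta^K),
\]
with $C$ independent of $K$. Lemma \ref{L41} now gives \eqref{order}. It also follows that $D(g_\delta)=0$ if and only if $D(\phi_\delta)=0$.

By Lemmas \ref{L41} and \ref{L42}, (a) is equivalent to $D(\phi_1)=0$, and the relation in (b) is equivalent to $D(g_\delta)=0$. If that relation holds for one $\delta$, it holds for all integer multiples of $\delta$, by additivity and Lemma \ref{ratio}(ii). Since $g_\delta$ increases with $\delta$, it then holds for every $\delta$. Thus (a) and (b) are equivalent.

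\textbf{Step 2: the equivalence of (b) and (c).} Fix $\delta$, and define measures on $[0,\infty)^2$ by
\[
\pi_t:=\frac t{\delta\,\EE[\widehat H_1]\,p(t)}\;\un\big((\epsilon_{\zeta-},-\epsilon_\zeta)\in\cdot\,,\ \zeta\in t+\D_\delta\big).
\]
Let $f$ be continuous with compact support in $[0,\infty)^2\setminus\{(0,0)\}$. The compensation formula gives
\[
\un\big(f(\epsilon_{\zeta-},-\epsilon_\zeta);\,\zeta\in t+\D_\delta\big)=\int_t^{t+\delta}\un_s(G)\,ds,\qquad G(x):=\int_{(-\infty,-x]}f(x,-x-w)\,\nu(dw).
\]
The function $G$ is bounded, has bounded support, and is continuous outside a countable set. So Theorem \ref{T1} gives, without assuming (a),
\begin{equation}\label{vague}
\pi_t(f)\to\Pi(f).
\end{equation}

Assume (b). Then the total mass of $\pi_t$ tends to $1$. On the event $\{\epsilon_{\zeta-}-\epsilon_\zeta>N,\ \zeta\in t+\D_\delta\}$, a jump below $-N$ occurs in $t+\D_\delta$. Splitting according to whether $\epsilon_t\le K$, the measure of this event is at most
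\[
u_t(K)\,\delta\,\nu((-\infty,-N))+\un_t(g_\delta^K).
\]
Multiply by $t/p(t)$, and let $t\to\infty$, then $N\to\infty$, then $K\to\infty$. Since $D(g_\delta)=0$, the measures $\pi_t$ are tight as $t\to\infty$. By \eqref{vague}, every limit point is a probability measure that agrees with $\Pi$ off the origin. It therefore equals $\Pi$. This proves (c), for every $\delta$.

Assume (c). If $X$ has negative jumps, choose $f$ as above with $\Pi(f)>0$. Then (c) and \eqref{vague} force the total mass of $\pi_t$ to tend to $1$, which is (b). If $X$ has no negative jumps, then (a) holds by Theorem \ref{T4}(2), whose proof uses only Lemmas \ref{ratio} and \ref{L41}.

\textbf{Step 3: uniformity.} Let $f\ge0$ be bounded and continuous. For a fixed integer $n$, Steps 1 and 2 give
\[
\un\big(f(\epsilon_{\zeta-},-\epsilon_\zeta);\,\zeta\in t'+\D_{1/n}\big)=\big(\Pi(f)+o(1)\big)\,\EE[\widehat H_1]\int_{t'}^{t'+1/n}\frac{p(s)}s\,ds,
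\]
uniformly in $t'\ge t$. Approximate $t+\D_\delta$ from inside and outside by unions of such windows. The two unions differ by at most one window, situated at $t+\delta$. By Lemma \ref{ratio}(ii), for large $t$ the integral of $p(s)/s$ over that window is at most $2/(n\delta_0)$ times its integral over $(t+\delta-\delta_0,t+\delta]$. Letting $n\to\infty$ gives \eqref{main} and the uniform version of (c).

\textbf{Step 4: a positive starting point.} By Theorem \ref{T1}, there is $T$ with $\un_T(x+\D_1)>0$. The Markov property and spatial homogeneity give
\[
\un_T(x+\D_1)\,\PP_x(X_t\le y,\tau>t)\le u_{t+T}(y+1).
\]
So the upper bounds in Theorem \ref{T2} and in \eqref{layer} hold for $\PP_x(X_t\in\cdot\,,\tau>t)$. The derivation of \eqref{main} and of the terminal limit from $D(g_\delta)=0$ used only these upper bounds, Theorem \ref{T1}, the Markov property and the compensation formula. It therefore applies under $\PP_x$, with the additional factor $\widehat V(x)$.
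\end{proof}

\section{Proof of Theorem \ref{T4}}\label{S5}

By Lemma \ref{L41}, it is enough to show that $D(\phi_1)=0$. We use the following consequence of the level-set decomposition. If, for some function $\varphi$,
\begin{equation}\label{linear}
F_t(x)\le Cx\,\varphi(t)\quad\text{for all large $t$ and all }x\ge1,
\end{equation}
then $m_t(g^K)\le C\varphi(t)\int g^K$, and $\int g^K\to0$ as $K\to\infty$. In particular, \eqref{linear} with $\varphi=p$ implies (a).

\medskip
\textbf{Case (2).} Apply Lemma \ref{ratio}(i) with $J=(0,x-1]$, $z=2$ and $r=1$. For large $t$ and all $x\ge2$, this gives $F_t(x+1)\le(1+\eps)F_t(x)+Cp(t)$. Hence $F_t(x)\le C_\eps(1+\eps)^xp(t)$. Since $\phi_1(x)\le Ce^{-cx}$, choosing $1+\eps<e^c$ gives $D(\phi_1)=0$.

\medskip
\textbf{Case (3) and \eqref{transfer}.} Start $X$ at a point of $(0,x]$, where $x\ge1$. By \eqref{EH} and the subadditivity of $\widehat V$, we have $\tau\le C_1x$ with probability at least $3/4$. The overshoots of $\widehat H$ are tight because $\EE[\widehat H_1]<\infty$. So for a large constant $K$, we have $X_\tau\ge-K$ with probability at least $3/4$, and the process then stays in $[-2K,K]$ for one unit of time with probability at least $1/2$. By Lemma \ref{ratio}(ii),
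\begin{equation}\label{occ}
F_t(x)\le4\int_t^{t+C_1x+1}\PP(|X_s|\le2K)\,ds\le C\int_t^{t+C_1x+1}p(s)\,ds .
\end{equation}
If $p$ is almost decreasing, this is \eqref{linear} with $\varphi=p$. That proves case (3), and hence the implication $\Leftarrow$ in \eqref{transfer}.

Assume now the left side of \eqref{transfer}. Lemmas \ref{L41} and \ref{L42} give $p(t)\le(1+o(1))\varphi(t)$, so \eqref{occ} yields \eqref{linear}. Then \eqref{layer} and \eqref{compact} give
\[
t\,\un(\zeta\in t+\D_\delta)=\delta\,\EE[\widehat H_1]\,p(t)+o(\varphi(t)).
\]
Thus $p(t)\sim\varphi(t)$.

\medskip
\textbf{Case (1).} By rescaling space we may take $T=1$. Put $f(y)=\nu(y+\D_1)$, and choose $L\ge y_0$ satisfying \eqref{L}. We prove \eqref{linear} with $\varphi=p$.

Let $(y_j)$ now denote the jumps greater than $L$ on $[0,t]$, and let $Z$ be their sum. The variable $a:=Z-X_t$ is independent of these jumps. Since $a\ge-Y_t$, with $Y$ as in the proof of Lemma \ref{global}, we have $a\ge\beta t/2$ outside an event of probability $e^{-\eta t}$. We condition on such a value of $a$, and write $h=X_t=Z-a$ and $\mathcal A=\{0<h\le x\}$.

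Let $S=\sum_jy_j\one_{\{y_j<h\}}$. Deleting a jump smaller than $h$ preserves $\mathcal A$. So Mecke's formula gives $\EE[S;\mathcal A]\le(a/16)\PP(\mathcal A)$, and hence $\PP(\mathcal A)\le2\,\PP(\mathcal A,S\le a/8)$. Put $K=4L+4$. The last event is contained in $\{0<h\le K\}\cup\mathcal A_1\cup\mathcal A_2$, where
\begin{align*}
\mathcal A_1&=\mathcal A\cap\{Z-y_j\le a/2\text{ for some }j\},\\
\mathcal A_2&=\{K<h\le x,\ S\le a/8,\ Z-y_j>a/2\text{ for all }j\}.
\end{align*}

When $h>0$, at most one index $j$ satisfies $Z-y_j\le a/2$. Applying Mecke's formula twice, we get
\[
\PP(\mathcal A_1)\le t\,\EE[\nu(a-Z+\D_x);Z\le a/2]\le Cx\,t\,\EE[f(a-Z);Z\le a/2]\le Cx\,\PP(h\in\D_1).
\]

On $\mathcal A_2$ we have
\[
\sum_{i\ne j}y_iy_j\one_{\{y_i\wedge y_j\ge h\}}=\sum_{y_i\ge h}y_i(Z-S-y_i)\ge\frac{7a}8\cdot\frac{3a}8\ge\frac{a^2}4 .
\]
Therefore $\PP(\mathcal A_2)\le4a^{-2}t^2\,\EE[\Psi(a-Z)]$, where
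\[
\Psi(z):=\iint yw\,\one_{\{K<y+w-z\le x,\ y\wedge w\ge y+w-z\}}\,\nu(dy)\nu(dw).
\]
To bound $\Psi$, we lower each of the two jumps by half of the excess $y+w-z$. Let $y\in i+\D_1$ and $w\in j+\D_1$ with $i,j$ integers, and put $n=i+j-[z]$. Then $y+w-z\in(n-1,n+2]$. The constraints imply $1\le n\le x+1$ and $i\wedge j\ge(n\vee K)-1$. The integers $i'=i-[n/2]$ and $j'=j-n+[n/2]$ satisfy
\[
i'+j'=[z],\qquad L\le i/4\le i'\le i,\qquad L\le j/4\le j'\le j .
\]
Since $f$ is almost decreasing, $(i+1)f(i)\le Ci'f(i')$, and likewise for $j$. For fixed $n$, the map $(i,j)\mapsto(i',j')$ is injective. Summing over $n$ gives
\[
\Psi(z)\le Cx\iint_{y,w>L}yw\,\one_{\{|y+w-z|\le2\}}\,\nu(dy)\nu(dw).
\]
Mecke's formula now yields
\[
\PP(\mathcal A_2)\le\frac{Cx}{a^2}\,\EE\Big[\sum_{i\ne j}y_iy_j;\,|h|\le2\Big]\le Cx\,\PP(|h|\le2).
\]
Finally, we average over $a$ and obtain $F_t(x)\le Cx\,\PP(|X_t|\le K)+e^{-\eta t}\le Cx\,p(t)$. \qed

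\section{Proof of Theorem \ref{T5}}\label{S6}

Put $\varphi(t)=\alpha\overline\nu(\beta t)/\beta$. By Theorem \ref{T4}, it is enough to show that $p(t)\sim\varphi(t)$ is equivalent to \eqref{sqrt}. Define
\[
\mu_t(A)=\frac{\sqrt t}{\varphi(t)}\,\nu(\beta t+\sqrt t\,A),\qquad k_t(z)=\sqrt t\,\PP(X_t+\beta t+z\sqrt t\in\D_1).
\]
Condition \eqref{sqrt} says exactly that $\mu_t$ converges vaguely to Lebesgue measure.

Let $k$ be the centered normal density with variance $\mathrm{Var}(X_1)$. Stone's local limit theorem \cite{St65} states that $k_t\to k$ uniformly. It passes from integer to real $t$ by convolution with $X_{t-[t]}$. We also have $k_t(z)\le C/(1+z^2)$ for large $t$. Indeed, let $|z|\ge1$. On the event defining $k_t(z)$, one of the centered increments over the two halves of $[0,t]$ exceeds $|z|\sqrt t/4$ in modulus. Apply Chebyshev's inequality to that increment and the local limit theorem to the other.

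Take $\vartheta$ from Lemma \ref{chernoff} with $q=2$ and $A=\alpha+1$, and put $z_t=(\vartheta-\beta)\sqrt t$. Then \eqref{upper} becomes
\begin{equation}\label{up}
\frac{p(t)}{\varphi(t)}\le\int_{z_t}^\infty k_t\,d\mu_t+o(1).
\end{equation}
Let $N$ count the jumps above $\vartheta t$ on $[0,t]$. By Mecke's formula,
\[
p(t)\ge\PP(X_t\in\D_1,N=1)=t\int_{\vartheta t}^\infty\PP(X_t+y\in\D_1,N=0)\,\nu(dy),
\]
and $\sup_y\PP(X_t+y\in\D_1,N\ge1)\le Ct\,\overline\nu(\vartheta t)/\sqrt t=o(t^{-1/2})$. Hence, for each fixed $K$,
\begin{equation}\label{low}
\frac{p(t)}{\varphi(t)}\ge\big(1-o(1)\big)\int_{[-K,K]}k\,d\mu_t .
\end{equation}

Assume either \eqref{sqrt} or $p\sim\varphi$. In both cases $\mu_t(\D_1)$ is bounded for large $t$; in the second case this follows from \eqref{low}. Applying this bound at all times $t'\ge\vartheta t/\beta$ and using regular variation, we get $\sup_{z\ge z_t}\mu_t(z+\D_1)\le C$. Then \eqref{up}, \eqref{low} and the bound on $k_t$ give
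\begin{equation}\label{conv}
\frac{p(t)}{\varphi(t)}=\int_{z_t}^\infty k\,d\mu_t+o(1).
\end{equation}
Thus \eqref{sqrt} implies $p\sim\varphi$.

Conversely, suppose that $p\sim\varphi$, and let $\mu$ be a vague limit of $\mu_{t_n}$ for some sequence $t_n\to\infty$. Then $\sup_z\mu(z+\D_1)<\infty$. For $a\in\R$, the measures $\mu_t$ converge to $\mu(a+\cdot)$ along the times $t_n+a\sqrt{t_n}/\beta$. So \eqref{conv} gives $k*\mu\equiv1$. We conclude as in Wiener's Tauberian theorem. The difference between $\mu$ and Lebesgue measure is a tempered distribution annihilated by convolution with $k$. The Fourier transform of $k$ has no zeros, so this difference vanishes. Hence \eqref{sqrt} holds. \qed

\section{Proof of Theorem \ref{T6}}\label{S7}

For $k\ge5$, let
\[
x_k=\exp(3^k),\qquad G_k=[x_k-x_k/k,\ x_k+x_k/k],\qquad w_k=2^{-k}/(kx_k).
\]
Let $\nu$ have density $\alpha y^{-\alpha-1}$ on $(1,\infty)\setminus\bigcup_kG_k$, an atom of mass $w_k$ at each point $-kx_k$, and no other mass. Take $\sigma=1$ and choose the drift so that $\beta=1$. Then Condition \ref{C2} holds, so $\EE[\widehat H_1]<\infty$. The gaps $G_k$ have relative width tending to zero, so $\overline\nu(x)\sim x^{-\alpha}$. We test (a) at $t=x_k$, as $k\to\infty$.

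\textbf{Lower bound for the crossing probability.} With probability at least $ct^{1-\alpha}$, there is exactly one jump in $(2t,3t]$ up to time $t$ and the rest of $X_t$ lies in $[-3t/2,-t/2]$. Hence $F_t(4t)\ge ct^{1-\alpha}$. A jump of size $-kt$ shows that $\PP(X_1\le-4t)\ge cw_k$. Therefore
\begin{equation}\label{cross}
\PP(X_t>0\ge X_{t+1})\ge c\,w_k\,t^{1-\alpha}.
\end{equation}

\textbf{Upper bound for $p(t)$.} Write $X=X'-Z$, where $-Z$ collects the jumps $-jx_j$ with $j\ge k$. Then $\EE[X_t']=-t+2^{1-k}t$ and $\PP(Z_t>0)\le2tw_k$. Fix $q\in(1,\alpha\wedge2)$. For $q\le2$, the $q$th moment of a compensated Poisson integral over $[0,t]$ is at most $Ct$ times the $q$th moment of its L\'evy measure. Since $x_{k-1}=t^{1/3}$, this gives
\[
\EE\big|X_t'-\EE[X_t']\big|^q\le Ct\Big(1+\sum_{j<k}2^{-j}(jx_j)^{q-1}\Big)\le Ct^{(q+1)/2}.
\]
So the event $\Gamma=\{|X_t'+t|\le t/(2k)\}$ satisfies $\PP(\Gamma^c)\le Ck^qt^{-(q-1)/2}\le t^{-c}$. By Lemma \ref{chernoff},
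\[
p(t)\le t\,\EE\big[\nu\big((-X_t+\D_1)\cap(\vartheta t,\infty)\big)\big]+O(t^{-\alpha-1}).
\]
On $\Gamma\cap\{Z_t=0\}$ the interval $-X_t+\D_1$ lies in the gap $G_k$, so the integrand vanishes. On $\Gamma\cap\{Z_t>0\}$ we have $-X_t\ge kt$, so the integrand is at most $\alpha(kt)^{-\alpha-1}$. On $\Gamma^c$ it is at most $Ct^{-\alpha-1}$. Since $tw_k=2^{-k}/k$ decays more slowly than any power of $t$,
\[
p(t)\le Ck^{-\alpha-1}w_k\,t^{1-\alpha}+Ct^{-\alpha-c}\le Ck^{-\alpha-1}w_k\,t^{1-\alpha}.
\]

Together with \eqref{cross}, this gives $\PP(X_t>0\ge X_{t+1})/p(t)\ge ck^{\alpha+1}\to\infty$ along $t=x_k$. So (a) fails. By Theorem \ref{T3}, (b) and (c) fail as well. \qed

\end{document}
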